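# Sharp Sum Rules for Periodic Orbits and the Diagonal Form Factor of Polygonal Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the diagonal part of the form factor of any pseudointegrable billiard, averaged over the logarithm of the orbit length, is at most $(m+2)/3m$, where $2\pi m$ is the total cone angle of the invariant surface. The bound is attained for every $m\ge3$. Its largest value, $5/9$, is taken by every L-shaped table, against $1$ for an integrable one. For irrational polygons we obtain the bound $1/3$, and we extend the upper half of the sum rule for orbit areas to all polygons. The proof rests on an inequality between the widths of periodic orbit families and the quantum energy levels that involves no semiclassical approximation.

&nbsp;

The motion of a particle in a polygon is governed by its corners. A beam of parallel rays passes intact through a corner of angle $\pi/q$, with $q$ an integer, while any other corner cuts it in two. We call corners of the second kind singular. Only the rectangles and three triangles have none, and these are the integrable polygons. A polygon is rational if the linear reflections in its sides generate a finite group. A rational polygon with a singular corner is pseudointegrable [1], and its invariant surfaces have genus at least two. The simplest example is an L-shaped table, whose invariant surface has genus two and one cone point of angle $6\pi$.

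Periodic orbits in a polygon come in families. Let $l_p$ be the length of a primitive family and $a_p$ the area it occupies, and let $A$ be the area of the table. Biswas [2] argued that in a rational polygon

$$S(l)=\sum_{rl_p\le l}\frac{a_p}{rl_p}\simeq2\pi b_0l ,$$

where $r$ counts repetitions, and deduced the proliferation law $N(l)=\pi b_0l^2/\langle a\rangle$. For one L-shaped table he found numerically that the mean area $\langle a\rangle$ saturates well below its maximum. He also found that the diagonal part of the form factor settles well below the integrable value $1$. As a function of length, this diagonal part and its upper logarithmic mean are

$$K_D(l)=\frac1{2\pi A}\sum_{p}\sum_{r\ge1}\frac{a_p^2}{rl_p}\,\delta(l-rl_p),\qquad \overline K=\limsup_{L\to\infty}\frac1{\log L}\int_0^LK_D(l)\,\frac{dl}l .\tag{1}$$

As in [2], each orbit is paired only with itself.

The quadratic law in rational polygons is now well understood. Masur proved the quadratic upper bound [3]. Asymptotic formulas are known for lattice polygons [4], for generic surfaces [5] and for generic right-angled tables [6]. They hold in logarithmic mean for every rational polygon [7], and the removal of this averaging has been announced [8]. The constant $b_0$ is determined by a sum of Lyapunov exponents [9].

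Much less is known about the sum of squared areas in Eq. (1). It has been evaluated for generic surfaces and their cyclic covers [10], and for right triangles with an angle $\pi/n$ and barrier billiards [11]. These calculations need the orbit closure of the surface and do not bound $\overline K$ for other tables. For an arbitrary polygon, packing arguments limit the number of wide families [12], but with unspecified constants. We know of no earlier proof that every pseudointegrable billiard has $\overline K<1$.

Here we determine the optimal bound. Let $P$ be any non-integrable polygon, with holes and slits allowed. Let $d$ be its diameter in the path metric, $\Theta$ the sum of its singular angles, and $\Gamma\subset O(2)$ the group generated by the linear reflections in its sides. Put $m=|\Gamma|\Theta/2\pi$. This is an integer $\ge3$ for a rational polygon and is infinite otherwise. *We shall prove that*

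$$\sum_{l_p\le L}\frac{a_p}{l_p}\le\Theta L\qquad(L\ge d),\tag{2}$$

*and that*

$$Q(L):=\sum_{l_p\le L}\frac{a_p^2}{l_p^2}\le
\begin{cases}\dfrac{4A}\pi\Big(1+\dfrac2m\Big)\log L+O(1),&P\text{ rational},\\[2mm]
\dfrac{4A}\pi\log L+O(\sqrt{\log L}),&P\text{ irrational}.\end{cases}\tag{3}$$

Implied constants depend only on the table or surface. The integral in Eq. (1) equals $(2\pi A)^{-1}\sum_rr^{-2}Q(L/r)$, and $Q$ is increasing. Hence $\overline K=(\pi/12A)\limsup Q(L)/\log L$, and Eq. (3) gives our main result,

$$\overline K\le\frac13+\frac2{3m}\le\frac59 .\tag{4}$$

*We shall also prove that the first inequality in Eq. (4) is an equality whenever the invariant surface lies in a hyperelliptic component of a stratum* [13]. This includes every L-shaped table, for which $m=3$, and it supplies an extremal polygon for each $m$.

We first fix the geometry. Take one tile $\gamma P$ for each $\gamma\in\Gamma$. For each side $e$ with linear reflection $\sigma_e$, glue $\gamma P$ to $\gamma\sigma_eP$ along that side by a translation. The result is a connected translation surface $X$ on which $\Gamma$ acts isometrically, and simply transitively on the tiles. Its cone points are the copies of the singular corners. If $P$ is rational, $X$ is closed and its cone angles add up to $2\pi m$. In that case $m$ equals $2g-2$ plus the number of cone points, $g$ being the genus.

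A cylinder $C$ is a maximal open band of parallel closed geodesics avoiding the cone points. It has a length $l_C$ and a width $w_C\le2d$. It meets finitely many tiles, and each of its two boundaries contains a cone point. Distinct parallel cylinders are disjoint.

A family $p$ is a $\Gamma$-orbit of oriented cylinders. The stabilizer of such a cylinder fixes a direction, so it has order $s_p=1$ or $2$. The area of the family is $a_p=l_pw_p/s_p$, which is the total area that its oriented cylinders cut from any one tile. In a rectangle this convention gives $2A$ for the bouncing ball families and $4A$ for the others, as in [2].

For rational polygons we prove a more general statement. Given a closed translation surface of area one and genus at least two, with total cone angle $2\pi m$, set

$$\Sigma_j(L)=\sum_{l_C\le L}\frac{(l_Cw_C)^j}{l_C^2},\tag{5}$$

where cylinders are unoriented. *For every such surface,*

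$$\Sigma_2(L)\le\frac{2(m+2)}{\pi m}\log L+O(1).\tag{6}$$

Scale a rational polygon so that $|\Gamma|A=1$. All but finitely many of its families have $s_p=1$ and consist of $|\Gamma|$ oriented cylinders. Thus $Q=2A\Sigma_2+O(1)$, and Eq. (6) implies the rational case of Eq. (3).

We begin with the linear sum rule, using a variant of the packing argument of [12]. *Two distinct cylinders of length at most $L$ cannot share a geodesic segment of length $2L$.* Suppose that $C$ and $C'$ do, so that they are not parallel. Develop them, from a point of the segment, onto two strips in the plane. The strips meet in a parallelogram. On it the two maps back to the surface agree, since both send rays from the origin to geodesics with the same direction.

A chord of the parallelogram parallel to the first strip crosses the second strip once, so it is mapped injectively. Its image lies on a closed geodesic of $C$, so its length is at most $l_C$. Likewise the other side of the parallelogram is at most $l_{C'}$. The diameter is therefore less than $2L$, and the parallelogram cannot contain the lifted segment.

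Now let $L\ge d$. For an oriented cylinder with $l_C\le L$, let $I_C$ be the set of rays that leave a cone point at an acute angle to its orientation and spend their first $2L$ units of length in $C$. A cone point on either boundary supplies an angle $\arcsin(w_C/2L)$ of such rays. So $I_C$ has angular measure at least $w_C/L$.

The sets $I_C$ are disjoint and are permuted by $\Gamma$. Those of a family $p$ therefore occupy an angle at least $w_p/(s_pL)=a_p/(l_pL)$ in a given tile, where the available angle is $\Theta$. This proves Eq. (2). Summing over repetitions gives $S(l)\le\pi^2\Theta l/6+O(\log l)$ for every non-integrable polygon.

The same argument applies to the rays from all cone points of a closed surface, and to the rays from a regular point $x$ of any of our surfaces. For large $L$ it gives, respectively,

$$\sum_{l_C\le L}w_C\le\pi mL,\qquad\sum_{l_C\le L,\ x\in C}w_C\le2\pi L.\tag{7}$$

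We next attach wave functions to the cylinders. On a closed connected translation surface $Y$, write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, and put

$$D(u,v)=\int\nabla u\cdot\nabla\bar v,\qquad D(u)=D(u,u).$$

By $H^1(Y)$ we mean the Sobolev space of the underlying compact Riemann surface. It contains the Lipschitz functions. Since $dx$ and $dy$ are smooth closed forms, integration by parts in a constant direction produces no terms at the cone points.

Let $C,C'$ be embedded open cylinders in $Y$ that are equal, disjoint or not parallel. Let $y_C$ be the distance to the complement of $C$. Take $u=f(y_C)$ and $v=h(y_{C'})$, with $f,h$ real, Lipschitz and zero at the origin. *Then*

$$\int u\,\partial_ev=0\ \text{ for every constant vector }e,\qquad D(u,v)=0\ \text{ if }C\ne C'.\tag{8}$$

For disjoint cylinders this is clear. If $C=C'$, the derivative of $v$ along the cylinder vanishes, and $u$ times the transverse derivative of $v$ is odd about the midline.

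If the directions $t,t'$ of the cylinders are independent, then $\partial_tu=\partial_{t'}v=0$. Hence $\int u\,\partial_{t'}v=0$ and $\int u\,\partial_tv=-\int v\,\partial_tu=0$. Moreover, $\nabla u\cdot\nabla v\,dx\wedge dy$ is a constant multiple of $du\wedge dv$, whose integral vanishes. This proves Eq. (8).

We use the even transverse modes of the cylinders [14],

$$u_{C,k}=\frac1{\pi k}\sqrt{\frac{2w_C}{l_C}}\,\sin\frac{\pi ky_C}{w_C},\qquad k=1,3,5,\dots\tag{9}$$

They are orthonormal for $D$. Direct integration gives $\|u_{C,k}\|^2=w_C^2/\pi^2k^2$ and $(\int u_{C,k})^2=8l_Cw_C^3/\pi^4k^4$.

Given $L$, call a mode *retained* if $l_C\le L$ and $k\le Lw_C$. Over odd $k$ we have $\sum k^{-2}=\pi^2/8$ and $\sum k^{-4}=\pi^4/96$, while $\sum_{k>t}k^{-2}\le2/t$ for $t>0$. So the retained modes of one cylinder satisfy

$$\sum_k\|u_{C,k}\|^2\ge\frac{w_C^2}8-\frac{w_C}L,\qquad\sum_k\Big(\int u_{C,k}\Big)^2\le\frac{l_Cw_C^3}{12}.\tag{10}$$

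We now come to the central step, which compares these modes with the quantum spectrum. The first identity in Eq. (8) forces the even modes to fill at most half of phase space, in the following precise sense.

Let $Y$ have genus $g$ and be cut into $n$ pieces isometric to $Z$. Either $Z$ is a polygon, or $n=1$ and $Z=Y$. Let $0<E_1\le E_2\le\cdots$ be the nonzero Neumann eigenvalues of $Z$, and let $\Pi$ replace a function by its mean on each piece. *If $u_1,\dots,u_J\in H^1(Y)$ are real and $D$-orthonormal, and $\int u_i\,\partial_eu_j=0$ for all $i,j,e$, then*

$$\sum_{i=1}^J\|u_i-\Pi u_i\|^2\le\frac n2\sum_{k=1}^{\lceil2J/n\rceil}\frac1{E_k}+\frac{2(n+g)}{E_1}.\tag{11}$$

To prove this, let $\mathcal H=H^1(Y;\mathbb C)/\mathbb C$ with the inner product $D$, and define $G:\mathcal H\to L^2$ by $Gu=u-\Pi u$. Restriction to the pieces embeds $\mathcal H$ isometrically in $n$ copies of $H^1(Z)/\mathbb C$, and $G$ factors through this embedding. The singular values of $G$ therefore satisfy $s_j(G)^2\le1/E_{\lceil j/n\rceil}$.

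The Cauchy–Riemann operators $V_\pm=\partial_x\pm i\partial_y$ are isometries from $\mathcal H$ into $L^2$, because $\int du\wedge d\bar u=0$. Their ranges have codimension $g$ [15]. Indeed, $f$ is orthogonal to the range of $V_+$ exactly when the square-integrable form $\bar f\,dz$ is weakly closed, which by Weyl's lemma means holomorphic. The range of $V_-$ is the complex conjugate of that of $V_+$.

Let $\mathcal U$ be the complex span of the functions $u_i$, and let $\mathcal F$ consist of those $u\in\mathcal U$ for which

$$\Pi u=0,\qquad\Pi V_+u=0,\qquad u\in\operatorname{ran}V_+\cap\operatorname{ran}V_- .$$

The codimension of $\mathcal F$ in $\mathcal U$ is at most $2n+2g$. Consider the operator $T=V_+^*G$ on $\mathcal H$, whose singular values are at most those of $G$. For $u\in\mathcal F$ we have $Tu=V_+^*u$. For $u\in\mathcal F$ and $v\in\mathcal H$ we have

$$D(Tv,u)=\langle Gv,V_+u\rangle=\langle v,V_+u\rangle=-\langle V_-v,u\rangle ,$$

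so that $T^*u=-V_-^*u$. Since $u$ lies in both ranges, it follows that

$$D(Tu)=D(T^*u)=\|u\|^2=\|Gu\|^2\qquad(u\in\mathcal F).$$

If $v$ also belongs to $\mathcal F$, then $\langle v,V_+u\rangle=0$ by hypothesis. Hence $BTB=0$, where $B$ is the orthogonal projection of $\mathcal H$ onto $\mathcal F$.

The operator $W=TB+BT$ has rank at most $2J$. Because $BTB=0$, its two terms are orthogonal in the Hilbert–Schmidt product. Thus

$$\operatorname{tr}(W^*T)=\|TB\|_{HS}^2+\|BT\|_{HS}^2=\|W\|_{HS}^2=2\|GB\|_{HS}^2 .$$

Let $B'$ be the projection onto the range of $W$. Then $\operatorname{tr}(W^*T)\le\|W\|_{HS}\|B'T\|_{HS}$. By Ky Fan's maximum principle [16], $\|B'T\|_{HS}^2\le\sum_{j\le2J}s_j(T)^2$. Therefore

$$2\|GB\|_{HS}^2\le\sum_{j\le2J}s_j(G)^2\le n\sum_{k\le\lceil2J/n\rceil}\frac1{E_k}.$$

The left side of Eq. (11) is the trace of $G^*G$ over $\mathcal U$. The subspace $\mathcal F$ contributes $\|GB\|_{HS}^2$, and its orthogonal complement in $\mathcal U$ contributes at most $(2n+2g)/E_1$. This proves Eq. (11).

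To evaluate the right side we use Weyl's law. For a triangle with Neumann conditions its remainder is $O(\sqrt E\log E)$ [17]. Cutting $Z$ into triangles only lowers the eigenvalues, so $Z$ has at most $|Z|E/4\pi+O(E^{3/4})$ levels below $E$. Hence $1/E_k\le|Z|/4\pi k+O(k^{-5/4})$, and

$$\sum_{k\le K}\frac1{E_k}\le\frac{|Z|}{4\pi}\log K+O(1).\tag{12}$$

Now let $X$ be closed and of area one. Apply Eq. (11) with $Y=Z=X$ to all retained modes. By Eq. (7) there are at most $\pi mL^2$ of them. By Eqs. (7) and (10), the left side is at least $\Sigma_2/8-\Sigma_3/12-\pi m$. By Eq. (12), the right side is at most $(\log L)/4\pi+O(1)$. We obtain [18]

$$3\Sigma_2(L)-2\Sigma_3(L)\le\frac6\pi\log L+O(1).\tag{13}$$

The term $\Sigma_3$ comes from the mean values of the modes. We control it by an auxiliary capacity estimate, using the fact that the modes vanish at the cone points.

Let $Z$ be a polygon or a closed surface. For a point $z$ with total angle $\theta_z$, let $\nu_z^\epsilon(u)$ be the mean of $u$ over the arc or circle at distance $\epsilon$ from $z$. Consider a functional

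$$\rho^\epsilon(u)=\frac\alpha{|Z|}\int u+\sum_zc_z\nu_z^\epsilon(u),\qquad\alpha+\sum_zc_z=0,$$

with finitely many fixed real coefficients. It has a potential $\Phi^\epsilon\in H^1(Z)$, meaning that $D(u,\Phi^\epsilon)=\rho^\epsilon(u)$ for all $u$. *For two such functionals,*

$$D(\Phi^\epsilon,\Phi'^\epsilon)=\log\frac1\epsilon\,\sum_z\frac{c_zc_z'}{\theta_z}+O(1).\tag{14}$$

To see this, fix a small $\epsilon_0$ and put $h_z=\theta_z^{-1}\log_+\big(\epsilon_0/\max(r,\epsilon)\big)$, where $r$ is the distance to $z$. In polar coordinates, $D(u,h_z)=\nu_z^\epsilon(u)-\nu_z^{\epsilon_0}(u)$. So $\Phi^\epsilon=\Phi^{\epsilon_0}+\sum c_zh_z$. The functions $h_z$ have disjoint supports and satisfy $D(h_z)=\theta_z^{-1}\log(\epsilon_0/\epsilon)$. Finally, $D(h_z,\Phi^{\epsilon_0})=\alpha|Z|^{-1}\int h_z=O(1)$. This gives Eq. (14).

On the closed surface $X$, take $\epsilon=1/L$ and let $\nu=\sum_z(\theta_z/2\pi m)\nu_z^\epsilon$, summed over the cone points. Let $\Phi_0$ be the potential of $\rho_0(u)=\int u-\nu(u)$. By Eq. (14), $D(\Phi_0)=(\log L)/2\pi m+O(1)$. Put

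$$U_0=\sum_{l_C\le L}\tfrac12\,y_C(w_C-y_C).$$

By Eq. (8), $D(U_0)=\int U_0=\Sigma_3/12$. The function $U_0$ vanishes at the cone points, and its Lipschitz constant is $O(L)$ by Eq. (7). Hence $\nu(U_0)=O(1)$, and

$$0\le D(\Phi_0-U_0)=\frac{\log L}{2\pi m}-\frac{\Sigma_3(L)}{12}+O(1).\tag{15}$$

Inserting the resulting bound $\Sigma_3\le(6/\pi m)\log L+O(1)$ into Eq. (13) proves Eq. (6), and with it the rational case of Eqs. (3) and (4).

We next show that the constant cannot be lowered. For this we use two published results, neither of which enters the upper bounds.

The first is the averaged counting theorem of [7], in its weighted form. For every closed surface of area one, the Cesàro mean in $s$ of $e^{-2s}\sum_{l_C\le e^s}(l_Cw_C)^j$ converges to $\pi c_j$. Here $c_j$ is the corresponding Siegel–Veech constant of the orbit closure. By partial summation,

$$\Sigma_j(L)=\Big(\frac6\pi\kappa_j+o(1)\Big)\log L,\qquad\kappa_j=\frac{\pi^2}3c_j .\tag{16}$$

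A torus has $\kappa_j=1$, and a rational polygon has $\overline K=\kappa_2$.

The second is the formula of [9]. The constant $\kappa_1$ equals the sum of the $g$ top Lyapunov exponents minus $\frac1{12}\sum m_i(m_i+2)/(m_i+1)$, where $2\pi(m_i+1)$ are the cone angles. For every orbit closure in the hyperelliptic component of $\mathcal H(2g-2)$, the sum of exponents is $g^2/(2g-1)$. In that of $\mathcal H(g-1,g-1)$ it is $(g+1)/2$. Since $m=2g-1$ and $m=2g$ respectively, both cases give

$$\kappa_1=\frac{(m+1)(m+2)}{6m}.\tag{17}$$

Let $X$ lie in one of these components. Its hyperelliptic involution has derivative $-1$ and fixes exactly $m+2$ regular points. The quotient is a sphere, on which all the cone points of $X$ have the same image.

It is well known that the involution preserves every cylinder. Otherwise some cylinder would embed in the sphere, and its midline would separate its two boundaries, although both contain the image of the cone points. Each cylinder therefore contains exactly two of the fixed points, both on its midline.

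Let $\Phi_1$ be the potential of $\rho_1=\sum_z\nu_z^\epsilon-(m+2)\nu$, where $z$ runs over the regular fixed points. By Eq. (14),

$$D(\Phi_1)=\frac{(m+1)(m+2)}{\pi m}\log L+O(1),\qquad D(\Phi_0,\Phi_1)=\frac{m+2}{2\pi m}\log L+O(1).$$

Put $U_1=\sum_{l_C\le L}y_C/l_C$. Its Lipschitz constant is at most $\sum_{l_C\le L}1/l_C$, which is $O(L)$ by Masur's bound [3]. Replacing the circle means of $U_0$ and $U_1$ by values at the centres thus costs only $O(1)$. Using Eq. (8) and integrating over each cylinder, we find

$$D(U_1)=\Sigma_1,\qquad\rho_1(U_1)=\Sigma_1+O(1),$$

$$D(U_0,U_1)=\tfrac14\Sigma_2,\qquad\rho_0(U_1)=\tfrac14\Sigma_2+O(1),\qquad\rho_1(U_0)=\tfrac14\Sigma_2+O(1).$$

Consequently,

$$D(\Phi_1-U_1)=\frac{(m+1)(m+2)}{\pi m}\log L-\Sigma_1+O(1),\tag{18}$$

$$D(\Phi_0-U_0,\Phi_1-U_1)=\frac{m+2}{2\pi m}\log L-\frac{\Sigma_2}4+O(1).\tag{19}$$

The quantity in Eq. (18) is $o(\log L)$ by Eqs. (16) and (17), and the one in Eq. (15) is $O(\log L)$. By the Cauchy–Schwarz inequality, the quantity in Eq. (19) is $o(\log L)$. Hence $\kappa_2=(m+2)/3m$, as claimed. Eqs. (13) and (15) then force $\kappa_3=1/m$.

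The right triangle with an angle $\pi/(2m+2)$ unfolds to a regular $(2m+2)$-gon with opposite sides identified. This surface lies in a hyperelliptic component and has total cone angle $2\pi m$. So Eq. (4) is attained by a polygon for every $m\ge3$ [19].

The value $5/9$ occurs exactly when $m=3$, that is, when the invariant surface lies in $\mathcal H(2)$, as it does for every L-shaped table. All other pseudointegrable billiards have $\overline K\le1/2$. For larger $m$ there are further extremal surfaces [20], and we have not classified them.

We turn to irrational polygons, for which $X$ has infinitely many tiles. The idea is to close up a large finite part of $X$ and apply Eq. (11) with $Z=P$.

Fix $L$. By Eq. (2), the cylinders carrying retained modes form finitely many families. So there is a number $c=c(L)$ such that any two tiles meeting one such cylinder are within distance $c$ in the Cayley graph of $\Gamma$. Let $\Gamma_R$ be the ball of radius $R$ in this graph. The group has an abelian subgroup of index two and hence polynomial growth. We can therefore let $R\to\infty$ along a sequence for which $|\Gamma_{R-c}|/|\Gamma_R|\to1$.

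Let $\Omega$ consist of the tiles indexed by $\Gamma_R$, glued along their common sides, and let $-\Omega$ be a copy rotated through $\pi$. Each free side of $\Omega$ is parallel to its copy in $-\Omega$, with the tile on the opposite side. Glue each such pair by a translation. This gives a closed connected translation surface $Y$ made of $n=2|\Gamma_R|$ copies of $P$. By Euler's formula its genus is $O(n)$.

Take the cylinders that carry retained modes and meet a tile of $\Gamma_{R-c}$. They lie inside $\Omega$. Let $u_1,\dots,u_J$ be their retained modes, together with the copies of these modes in $-\Omega$. They satisfy the hypotheses of Eq. (11), by Eq. (8).

Comparing areas shows that each family concerned has between $|\Gamma_{R-c}|/s_p$ and $|\Gamma_R|/s_p$ oriented cylinders among those chosen. The two copies in $Y$ of an unoriented cylinder account for its two orientations. Since $w_p/s_p=a_p/l_p$ and $w_p^2/s_p\ge a_p^2/l_p^2$, Eqs. (2) and (10) give

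$$J\le|\Gamma_R|\,\Theta L^2,\qquad\sum_i\|u_i\|^2\ge|\Gamma_{R-c}|\Big(\frac{Q(L)}8-\Theta\Big).\tag{20}$$

Eqs. (11) and (12) now yield

$$\sum_i\|u_i-\Pi u_i\|^2\le|\Gamma_R|\Big(\frac A{2\pi}\log L+O(1)\Big).\tag{21}$$

Here and below, the constants are independent of $R$ and $L$.

It remains to bound the tile means. Write $\bar u(t)$ for the mean of $u$ on a tile $t$, which by symmetry we may take in $\Omega$. We claim that

$$\sum_i\bar u_i(t)^2=O(\sqrt{\log L}).\tag{22}$$

Put $q=\lceil\sqrt{\log L}\rceil$ and $\epsilon=L^{-2}$. For large $R$ there is a path of distinct adjacent tiles $t=t_1,\dots,t_q$ in $\Omega$. Fix a singular corner of $P$, and let $\nu_j$ be the mean over the arc at distance $\epsilon$ from that corner in $t_j$. Then

$$\bar u(t)=\frac1q\sum_j\big[\bar u(t_1)-\bar u(t_j)\big]+\frac1q\sum_j\big[\bar u(t_j)-\nu_j(u)\big]+\frac1q\sum_j\nu_j(u).$$

By the trace and Poincaré inequalities, the squared difference of the means on two adjacent tiles is at most a constant times the Dirichlet integral over those tiles. The square of the first term is thus $O(q)D(u)$. By Eq. (14) on each tile, the square of the second term is $O(q^{-1}\log L)D(u)$. Bessel's inequality shows that these two terms contribute $O(\sqrt{\log L})$ to Eq. (22).

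For the third term, let $x$ be at distance $\epsilon$ from a cone point of $X$. Then $y_C(x)\le\epsilon$, and Eq. (9) gives $u_{C,k}(x)^2\le2\epsilon^2/l_Cw_C$. A cylinder has at most $Lw_C$ retained modes. By Eq. (7), at most $2\pi L^2$ cylinders with retained modes contain $x$. The lengths $l_C$ are bounded below by a positive constant, since a flat disc or cone contains no closed geodesic. Hence $\sum_iu_i(x)^2=O(L^3\epsilon^2)=O(1)$. The third term therefore contributes $O(1)$, which proves Eq. (22).

Summing Eq. (22) over the tiles gives $\sum_i\|\Pi u_i\|^2=O(|\Gamma_R|\sqrt{\log L})$. Add this to Eq. (21), compare with Eq. (20), divide by $|\Gamma_R|$ and let $R\to\infty$. We obtain

$$\frac{Q(L)}8\le\frac A{2\pi}\log L+O(\sqrt{\log L}),$$

which is the irrational case of Eq. (3). The constant $1/3$ in Eq. (4) is the limit of the sharp rational constants. We do not claim here that a particular irrational polygon attains it.

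Finally, we return to the proliferation law in rational polygons, understood in logarithmic mean. In the notation of Eq. (16),

$$b_0=\frac{\kappa_1}{|\Gamma|},\qquad\langle a\rangle=|\Gamma|A\,\frac{\kappa_1}{\kappa_0}.$$

For an integrable polygon $b_0\langle a\rangle=A$. For a pseudointegrable one, the Cauchy–Schwarz inequality $\kappa_1^2\le\kappa_0\kappa_2$ and Eq. (4) give

$$b_0\langle a\rangle\le\frac{m+2}{3m}\,A,\qquad\text{so that}\qquad\frac{\pi b_0}{\langle a\rangle}\ge\frac95\,\frac{\pi b_0^2}A .\tag{23}$$

Every L-shaped table has $\kappa_1=10/9$ by [9]. This means $b_0=5/18$, close to the value $0.27$ measured in [2]. We have shown that it also has $\kappa_2=5/9$ and $\kappa_3=1/3$. Apply the inequality $(1-x)(x-\frac25)^2\ge0$ to the relative areas $x=l_Cw_C\le1$, and sum with weights $l_C^{-2}$. This gives

$$\tfrac4{25}\kappa_0\ge\tfrac{24}{25}\kappa_1-\tfrac95\kappa_2+\kappa_3=\tfrac25 .$$

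Thus $\kappa_0\ge5/2$, and $\langle a\rangle$ is at most $4/9$ of its maximum possible value $4A$.

Our results concern the periodic orbit sum (1). They do not address off-diagonal terms, including those from distinct orbits of equal length, and so they do not determine the full quantum form factor. Within this scope we have established the following:

- In every non-integrable polygon, rational or not, $\sum_{l_p\le L}a_p/l_p\le\Theta L$ for $L\ge d$.

- Every pseudointegrable billiard has $\overline K\le(m+2)/3m$, and the same bound holds for $\kappa_2$ on every translation surface of genus at least two. The bound is attained by a polygon for each $m\ge3$.

- No non-integrable polygon has $\overline K$ strictly between $5/9$ and the integrable value $1$, or above it. Every L-shaped table has $\overline K=5/9$.

- Every irrational polygon has $\overline K\le1/3$.

- The constants of the proliferation law satisfy $b_0\langle a\rangle\le5A/9$ in every pseudointegrable billiard. In logarithmic mean, an L-shaped table has at least $5/2$ times as many periodic orbit families as a rectangle of the same area.

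&nbsp;

**References**

[1] P. J. Richens and M. V. Berry, Physica D **2**, 495 (1981).

[2] D. Biswas, *Periodic orbits and spectral statistics of pseudointegrable billiards*, arXiv:chao-dyn/9608017. The sum rule originates in D. Biswas and S. Sinha, Phys. Rev. Lett. **70**, 916 (1993).

[3] H. Masur, Ergodic Theory Dynam. Systems **10**, 151 (1990). A closed translation surface has $O(L^2)$ cylinders of length at most $L$.

[4] W. A. Veech, Invent. Math. **97**, 553 (1989).

[5] A. Eskin and H. Masur, Ergodic Theory Dynam. Systems **21**, 443 (2001).

[6] J. S. Athreya, A. Eskin and A. Zorich, arXiv:1212.1660.

[7] A. Eskin, M. Mirzakhani and A. Mohammadi, Ann. of Math. **182**, 673 (2015), Theorem 2.12. The theorem is stated for unweighted counts in polygons. Its proof, by the method of [5], applies to any translation surface and to the bounded weights used here.

[8] Announcements of Solan and of Zhang (2026), as reported in J. Aygun, arXiv:2612.44746. We do not use them.

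[9] A. Eskin, M. Kontsevich and A. Zorich, Publ. Math. IHÉS **120**, 207 (2014), Theorem 1 and Corollary 1. Their regularity hypothesis always holds, by A. Avila, C. Matheus and J.-C. Yoccoz, Geom. Funct. Anal. **23**, 1705 (2013).

[10] Ya. Vorobets, Contemp. Math. **385**, 205 (2005); M. Bauer and E. Goujard, arXiv:1405.4748; D. Aulicino, A. Calderon, C. Matheus, N. Salter and M. Schmoll, arXiv:2409.06600. For almost every surface in a hyperelliptic component, the values of $\kappa_2$ and $\kappa_3$ already follow from these works and [9].

[11] E. Bogomolny, O. Giraud and C. Schmit, Commun. Math. Phys. **222**, 327 (2001); O. Giraud, Commun. Math. Phys. **260**, 183 (2005).

[12] G. Galperin, T. Krüger and S. Troubetzkoy, Commun. Math. Phys. **169**, 463 (1995); A. Hassell, L. Hillairet and J. Marzuola, arXiv:0805.3826; M. Cekić, B. Georgiev and M. Mukherjee, arXiv:1903.09857.

[13] M. Kontsevich and A. Zorich, Invent. Math. **153**, 631 (2003). These components consist of the hyperelliptic surfaces with one cone point, or with two cone points exchanged by the involution. They contain all surfaces of genus two.

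[14] Transverse modes of periodic channels underlie the superscars of E. Bogomolny and C. Schmit, Phys. Rev. Lett. **92**, 244102 (2004). Orthogonality for the Dirichlet form, as in Eq. (8), has a classical counterpart in the Poincaré–Sobolev problem; see J. V. Ralston, J. Math. Anal. Appl. **44**, 366 (1973).

[15] These properties of $V_\pm$ are due to G. Forni, Ann. of Math. **146**, 295 (1997), who used them to study the cohomological equation.

[16] Ky Fan, Proc. Natl. Acad. Sci. USA **35**, 652 (1949).

[17] R. Courant and D. Hilbert, *Methods of Mathematical Physics*, Vol. I, Ch. VI, §5; Yu. Netrusov and Yu. Safarov, Commun. Math. Phys. **253**, 481 (2005).

[18] Eqs. (13) and (15) were suggested by the positivity of Gross–Schoen and Néron–Tate heights; see S.-W. Zhang, Invent. Math. **179**, 1 (2010). No result of that theory is used.

[19] For the right triangle with angle $\pi/n$, the first paper of [11] finds $n/(3(n-2))$ for odd $n$, and $(n+2)/(3(n-2))$ for even $n$ not divisible by $3$. These equal $(m+2)/3m$ with $m=n-2$ and $m=n/2-1$ respectively. Their larger value for $6\mid n$ includes pairs of distinct orbits of equal length.

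[20] Take the regular cover of the square torus with dihedral deck group of order $2k\ge6$, the horizontal and vertical loops acting by two generating reflections. Every vertex is a cone point, so $m=2k$. Of the three classes of primitive directions modulo $2$, two act by elements of order $2$ and one by elements of order $k$. An element of order $o$ gives $2k/o$ cylinders, each as wide as the cylinder on the torus. Hence $\kappa_2=\frac13(\frac12+\frac12+\frac1k)=(m+2)/3m$. For even $k$ there are four cone points, so the surface is not in a hyperelliptic component.
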